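\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\begin{center}
{\Large\textbf{Size and spin of BPS D2-branes in the\\ Penrose limits of AdS$_4\times$CP$^3$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\begin{center}\textbf{Abstract}\end{center}
We study closed BPS D2-branes with electric and magnetic fields in the pp-wave
limits of AdS$_4\times$CP$^3$, together with the BMN matrix model which
regularizes them. Without any ansatz, we find the exact maximal extent of an
irreducible BPS configuration in every transverse direction and for every matrix
size $N$. In units of the radius of the round giant graviton it is $1$ along the
rotation axis, $\sqrt2$ in the rotation plane and $1/\sqrt3$ in the other six
directions. It follows that the spin is less than $N(N^2-1)/3$, which proves the
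$N^3$ law conjectured by Hoppe and Lee. Their proposed coefficient is half of
ours. We establish it for $SO(3)$ solutions with collinear eigenvalues, and it
remains open in general.

\newpage
\section{Introduction}
Plane wave limits are among the few settings in which the extended objects of
AdS/CFT can be treated beyond small fluctuations. For the duality between ABJM
theory and type IIA strings on AdS$_4\times$CP$^3$ \cite{ABJM}, such limits were
obtained in \cite{NT,GHO,GHMO}. Ali-Akbari \cite{AA} considered a D2-brane in
these backgrounds, dualized its gauge field and proposed a matrix
regularization. He described three kinds of BPS configurations: the round giant
graviton, the same brane orbiting in a transverse plane, and BIGGons, in which
strings end on the brane.

Many more BPS configurations are known in the eleven dimensional plane wave and
its matrix model \cite{BMN,DSV}. Bak found rotating ellipsoids \cite{Bak}, and
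Park wrote the BPS equations with all four angular momenta turned on
\cite{Park}. When only the $SO(3)$ spin is present, the continuum equations are
solved by holomorphic functions, and the surfaces can have arbitrary genus and
cross section \cite{Mikhailov,BKL}. At finite $N$ only special families have been
constructed.

Since the shape is so flexible, one may ask how large a single BPS brane can be
at fixed light-cone (LC) momentum, and how much spin it can carry. Hoppe and Lee
\cite{HL} examined explicit families and their fluctuations. They conjectured
that the spin of an irreducible solution has a maximum of order $N^3$, and that
its value is $N(N^2-1)/6$ in our units. Related evidence for non-supersymmetric
solutions was given in \cite{BDL}. To our knowledge, no upper bound on the size
or on the spin has been proved for general $N$.

Here we bound both, for all solutions of Park's equations. The main step is an
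upper bound on the spacing of the eigenvalues of the coordinate along the
rotation axis, after an arbitrary tilt of this axis. It gives the optimal bound
on the size in every direction. It also shows that the supremum $J_{\max}(N)$ of
the spin over irreducible solutions obeys
\be\label{main}
 \frac{N(N^2-1)}{6}\le J_{\max}(N)\le\frac{N(N^2-1)}{3},
\ee
where the lower bound comes from the known ellipsoids. The same size bounds hold
for the continuous D2-brane.

Sections 2 and 3 collect known facts about the backgrounds and the LC
Hamiltonian. The bounds are derived in section 4, and section 5 lists what is
left open.

\section{Pp-wave backgrounds}
With $z_a=x_a+iy_a$, $a=1,2$, the metrics of \cite{GHMO,AA} can be written as
\be\begin{split}
 ds^2={}&-4dx^+dx^-+\sum_{\hat i=1}^4\big(du_{\hat i}^2-u_{\hat i}^2(dx^+)^2\big)\\
 &+\sum_{a}\Big(|dz_a+i\xi_az_adx^+|^2-\tfrac14|z_a|^2(dx^+)^2
 -4C_a\,d(x_ay_a)\,dx^+\Big).
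\end{split}\ee
The three Penrose limits correspond to three choices of the constants
$\xi_a,C_a$. The RR potentials are $C_+=-u_4/g_s$ and
$C_{+ij}=-\epsilon_{ijk}u_k/g_s$, with $i,j,k=1,2,3$.

The uplift to eleven dimensions adds $(d\varphi-u_4dx^+)^2$ to the metric. Let us
define
\be\label{coords}
 Z=u_3,\quad \Phi_0=u_1+iu_2,\quad \Phi_a=e^{i\xi_ax^+}z_a,\quad
 \Phi_3=e^{-ix^+/2}(u_4+i\varphi),
\ee
and $\tilde x^-=x^-+\sum_aC_ax_ay_a+\frac14u_4\varphi$. The uplifted metric then
becomes
\be
 ds_{11}^2=-4dx^+d\tilde x^-+dZ^2+\sum_{\mu=0}^3|d\Phi_\mu|^2
 -\Big(Z^2+\sum_{\mu=0}^3m_\mu^2|\Phi_\mu|^2\Big)(dx^+)^2,
\ee
where, with signs chosen for later use,
\be
 (m_0,m_1,m_2,m_3)=\big(1,-\tfrac12,-\tfrac12,-\tfrac12\big).
\ee
This is the maximally supersymmetric plane wave with mass parameter $3$, in
agreement with \cite{SY,HS,GHMO}. At fixed $x^+$ the map \eqref{coords} is a
rotation. A bound on the size of a brane therefore applies to the three
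backgrounds at once. We will also use the real coordinates $X_I$, $I=1,\dots,9$,
defined by $Z=X_3$, $\Phi_0=X_1+iX_2$, $\Phi_1=X_4+iX_5$, $\Phi_2=X_6+iX_7$ and
$\Phi_3=X_8+iX_9$.

\section{Light-cone Hamiltonian}
A D2-brane is dual to a membrane in the uplifted background \cite{Townsend}. The
electric displacement is proportional to $\epsilon^{rs}\partial_s\varphi$, and
the magnetic field to the momentum $p_\varphi$. We consider closed branes on
which $\varphi$ is single valued. This is automatic on a sphere. At higher genus
it means that there is no net electric flux through any cycle.

Let $\Sigma$ be the brane and $\omega$ the area form which measures its LC
momentum, with $\{f,g\}\,\omega=df\wedge dg$. After a rescaling that absorbs the
tension and $p^+$, the LC Hamiltonian is \cite{DSV}
\be\label{Hcont}\begin{split}
 {\cal H}_{lc}=\frac1{2\pi}\int_\Sigma\omega\Big(&\tfrac12\Pi_I\Pi_I
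 +\tfrac14\{X_I,X_J\}^2+\tfrac12\sum_{i\le3}X_i^2+\tfrac18\sum_{I\ge4}X_I^2\\
 &-\tfrac12\epsilon_{ijk}X_i\{X_j,X_k\}\Big),
 \qquad\qquad \int_\Sigma\omega=2\pi N,
\end{split}\ee
with the constraint $\{X_I,\Pi_I\}=0$. Here $N$ is proportional to $p^+$, and the
round giant graviton has radius $N/2$. In the original coordinates the magnetic
field and $u_4$ enter through the complete square $\frac12(p_\varphi+u_4)^2$. The
additional mass term for $u_4$ which appears in \cite{AA} is absent in the
uplift, and we do not include it.

\subsection*{Matrix model}
Replacing functions by $N\times N$ matrices according to
\be\label{rule}
 \frac1{2\pi}\int_\Sigma\omega\ \leftrightarrow\ \Tr,\qquad
 i\{f,g\}\ \leftrightarrow\ [f,g],
\ee
we obtain the bosonic part of the BMN model \cite{BMN}. We write
$\|A\|^2=\Tr A^\dagger A$ and introduce
\be
 D_\mu=\tfrac12[\Phi_\mu,\Phi_\mu^\dagger],\qquad D=\sum_\mu D_\mu,\qquad
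 V_\mu=m_\mu\Phi_\mu-[Z,\Phi_\mu].
\ee
The Jacobi identity gives
$4\,\Tr D_\mu D_\nu=\|[\Phi_\mu,\Phi_\nu^\dagger]\|^2-\|[\Phi_\mu,\Phi_\nu]\|^2$,
and hence
\be\label{quartic}
 \sum_{I<J,\ I,J\neq3}\|[X_I,X_J]\|^2=\|D\|^2+\sum_{\mu<\nu}\|[\Phi_\mu,\Phi_\nu]\|^2 .
\ee
The cubic term in the potential is $-3\,\Tr ZD_0=-\sum_\mu(2m_\mu+1)\Tr ZD_\mu$.
Since $\Tr\Phi_\mu^\dagger[Z,\Phi_\mu]=2\,\Tr ZD_\mu$, the potential equals
\be
 \tfrac12\|Z-D\|^2+\tfrac12\sum_{\mu<\nu}\|[\Phi_\mu,\Phi_\nu]\|^2
 +\tfrac12\sum_\mu\|V_\mu\|^2 .
\ee
Let $\Pi_Z$ and $\Pi_\mu$ be the velocities of $Z$ and $\Phi_\mu$, and let
$J_\mu=\mathrm{Im}\,\Tr\Phi_\mu^\dagger\Pi_\mu$ be the angular momenta in the four
planes. The Gauss law implies
$\sum_\mu\mathrm{Im}\,\Tr[Z,\Phi_\mu]^\dagger\Pi_\mu=0$, so that
\be\label{squares}\begin{split}
 {\cal H}_{lc}={}&\tfrac12\|\Pi_Z\|^2+\tfrac12\sum_\mu\|\Pi_\mu-iV_\mu\|^2
 +\tfrac12\|Z-D\|^2\\
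 &+\tfrac12\sum_{\mu<\nu}\|[\Phi_\mu,\Phi_\nu]\|^2+\sum_\mu m_\mu J_\mu .
\end{split}\ee

\section{BPS configurations}
A configuration is BPS when the squares in \eqref{squares} vanish. These are the
equations (3.22) of \cite{Park}, and the other choices of supercharge considered
there are related to them by $SO(3)\times SO(6)$. The velocities are
$\Pi_Z=0$ and $\Pi_\mu=iV_\mu$. The remaining equations and the Gauss law become
\be\label{BPS}
 [\Phi_\mu,\Phi_\nu]=0,\qquad Z=D,\qquad
 \Delta Z=\sum_\mu m_\mu[\Phi_\mu,\Phi_\mu^\dagger],
\ee
where
\be
 \Delta A=\sum_{I\ne3}[X_I,[X_I,A]]
 =\tfrac12\sum_\mu\big([\Phi_\mu,[\Phi_\mu^\dagger,A]]
 +[\Phi_\mu^\dagger,[\Phi_\mu,A]]\big).
\ee
Up to a gauge transformation, $\Phi_\mu$ evolves by the phase $e^{im_\mu x^+}$.
Setting $\Phi_1=\Phi_2=\Phi_3=0$ gives the $SO(3)$ equations of \cite{Bak,HL}.

A solution is called \emph{irreducible} if no projector other than $0$ and $1$
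commutes with all the $X_I$. Every solution is a direct sum of irreducible ones,
which we regard as single branes. The solutions called irreducible in \cite{HL}
have only one nonzero block, so they are covered by our definition. Adding
multiples of the identity to $\Phi_\mu$ preserves \eqref{BPS} and describes
orbital motion, as for the rotating giant of \cite{AA}. We remove this motion by
taking $\Tr\Phi_\mu=0$, while $\Tr Z=0$ follows from \eqref{BPS}. From now on
$N\ge2$. We denote by $L_i$ the $N$ dimensional spin matrices, and put
\be
 c_N=\Tr L_3^2=\frac{N(N^2-1)}{12},\qquad
 m(v)=\sum_\mu m_\mu|v_\mu|^2\quad(v\in\mathbb C^4).
\ee

\subsection*{Ellipsoidal solutions}
Let $n\in\mathbb C^4$ be a unit vector with $m(n)>0$, and consider
\be\label{ell}
 \Phi_\mu=n_\mu(\rho_1L_1+i\rho_2L_2),\qquad Z=\rho_1\rho_2L_3,\qquad
 \rho_1^2+\rho_2^2=2m(n),
\ee
with $\rho_1,\rho_2>0$. The first two equations in \eqref{BPS} are immediate. The
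third holds because $\Delta L_3=(\rho_1^2+\rho_2^2)L_3$, while its right hand
side is $2m(n)Z$. These solutions are irreducible. For $n=e_0\equiv(1,0,0,0)$
they are the ellipsoids of \cite{Bak}, and $\rho_1=\rho_2=1$ is the round giant
graviton. For other $n$ the ellipsoid is tilted into the $SO(6)$ directions. If
$n_3\neq0$, the corresponding D2-brane carries an electric field.

\subsection*{Spacing of eigenvalues}
We now take an arbitrary irreducible solution. For $\zeta\in\mathbb C^4$ we
define the tilted coordinate
\be
 Y(\zeta)=Z+G+G^\dagger,\qquad G=\sum_\mu\bar\zeta_\mu\Phi_\mu,
\ee
and the Hermitian form
\be
 q(v)=m(v)+2|\zeta^\dagger v|^2,\qquad \gamma(\zeta)=\max_{|v|=1}q(v).
\ee
Note that $\gamma\ge q(e_0)\ge1$ and that $q(v)\ge-\frac12|v|^2$.

Since $G$ commutes with every $\Phi_\mu$, the Jacobi identity gives
\be
 \Delta G=\tfrac12\sum_\mu[[\Phi_\mu,\Phi_\mu^\dagger],G]=[Z,G],\qquad
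 \Delta G^\dagger=-[Z,G^\dagger].
\ee
We add these to the last equation in \eqref{BPS} and substitute
$Z=Y-G-G^\dagger$ in $[Z,G-G^\dagger]$. The result is
\be\label{key}
 \Delta Y=\sum_\mu m_\mu[\Phi_\mu,\Phi_\mu^\dagger]+2[G,G^\dagger]+[Y,G-G^\dagger].
\ee

Choose an orthonormal basis in which $Y$ is diagonal, with eigenvalues
$y_1\ge\dots\ge y_N$. Let $P$ project on the first $k$ basis vectors, with
$1\le k<N$. In the following $i,j$ are matrix indices, and
$\Phi_{ij}\in\mathbb C^4$ is the vector with components $(\Phi_\mu)_{ij}$. For any
matrix $A$ we have
\be
 \Tr P[Y,A]=0,\qquad
 \Tr P[A,A^\dagger]=\sum_{i\le k<j}\big(|A_{ij}|^2-|A_{ji}|^2\big).
\ee
Moreover
\be\begin{split}
 \Tr P\Delta Y&=2\sum_{I\neq3}\ \sum_{i\le k<j}(y_i-y_j)|(X_I)_{ij}|^2\\
 &=\sum_{i\le k<j}(y_i-y_j)\big(|\Phi_{ij}|^2+|\Phi_{ji}|^2\big).
\end{split}\ee
Multiplying \eqref{key} by $P$ and taking the trace, we therefore find
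\be\label{cut}
 \sum_{i\le k<j}\Big[(y_i-y_j)|\Phi_{ij}|^2-q(\Phi_{ij})\Big]
 +\sum_{i\le k<j}\Big[(y_i-y_j)|\Phi_{ji}|^2+q(\Phi_{ji})\Big]=0 .
\ee
Suppose that $y_k-y_{k+1}>\gamma$. Then each bracket is strictly positive unless
the vector in it vanishes. Hence $\Phi_{ij}=\Phi_{ji}=0$ for all $i\le k<j$. This
means that $P$ commutes with $\Phi_\mu$, $\Phi_\mu^\dagger$ and $Z=D$, contrary
to irreducibility. We have shown that \emph{for every irreducible BPS
configuration, every $\zeta$ and every $k$,}
\be\label{gap}
 y_k-y_{k+1}\le\gamma(\zeta).
\ee

Let us also determine when all the gaps are equal to $\gamma$. The brackets in
\eqref{cut} are then still nonnegative, so they all vanish. This forces
$\Phi_{ij}=0$ unless $j=i$ or $j=i+1$, and
$q(\Phi_{k,k+1})=\gamma|\Phi_{k,k+1}|^2$. Irreducibility requires
$\Phi_{k,k+1}\ne0$.

The $(k,k+2)$ entry of $[\Phi_\mu,\Phi_\nu]=0$ shows that the vectors
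$\Phi_{k,k+1}$ are all proportional to one unit vector $n$. The $(k,k+1)$ entry
shows the same for $\Phi_{kk}-\Phi_{k+1,k+1}$. As the traces vanish,
$\Phi_\mu=n_\mu M$ for a single matrix $M$, with diagonal entries $\nu_k$ and
entries $w_k\neq0$ just above the diagonal. We fix the phase of $n$ so that
$\delta=2\zeta^\dagger n\ge0$. Then $\gamma=m(n)+\delta^2/2$ and
\be
 \tfrac12[M,M^\dagger]+\tfrac\delta2(M+M^\dagger)=Y=\gamma L_3 .
\ee
The $(k,k+1)$ entry of this equation gives $\nu_k-\nu_{k+1}=\delta$. The diagonal
entries then give $|w_k|^2=t^2k(N-k)$, with $t^2=\gamma-\delta^2$. After a change
of phases of the basis, $M=\delta L_3+tL_1+itL_2$. An $SU(2)$ rotation brings
this to the form \eqref{ell} with $\rho_1^2=\delta^2+t^2$ and $\rho_2=t$. Thus
\emph{only the ellipsoids can saturate \eqref{gap} for all $k$.}

\subsection*{Size of a giant graviton}
Let $s_k(A)$ be the sum of the $k$ largest eigenvalues of a Hermitian matrix $A$.
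If $A$ is traceless and its consecutive eigenvalues $a_1\ge\dots\ge a_N$ differ
by at most $g$, then
\be\label{GG}
 s_k(A)=\frac1N\sum_{i\le k<j}(a_i-a_j)\le\frac gN\sum_{i\le k<j}(j-i)
 =g\,\frac{k(N-k)}2 .
\ee
This passage from gaps to a bound around the center of mass is in the spirit of
the covering lemma of \cite{Goodman}.

A general transverse direction is described by
\be
 X=\tau Z+G+G^\dagger,\qquad (\tau,\zeta)\in\mathbb R\times\mathbb C^4,\quad
 (\tau,\zeta)\neq0 .
\ee
For any positive $\sigma\ge|\tau|$, the matrix $X$ is a convex combination of
\be
 \sigma Z+G+G^\dagger=\sigma Y(\zeta/\sigma)\quad\text{and}\quad
 -\sigma Z+G+G^\dagger=-\sigma Y(-\zeta/\sigma).
\ee
By \eqref{gap}, both have gaps at most $\sigma\gamma(\zeta/\sigma)$. The function
$s_k(A)$ is convex, because it is the maximum of $\Tr PA$ over projectors of rank
$k$. We conclude that \emph{every irreducible BPS configuration satisfies}
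\be\label{size}
 s_k(X)\le\kappa\,\frac{k(N-k)}2,\qquad
 \kappa(\tau,\zeta)=\inf_{\sigma>0,\ \sigma\ge|\tau|}\ \max_{|n|=1}
 \Big(\sigma\,m(n)+\frac2\sigma|\zeta^\dagger n|^2\Big).
\ee
In other words, the spectrum of $X$ is majorized by that of $\kappa L_3$. It
follows \cite{Bhatia} that $\Tr f(X)\le\Tr f(\kappa L_3)$ for every convex $f$.
In particular
\be\label{size2}
 \|X\|_{\rm op}\le\kappa R,\qquad \Tr X^2\le\kappa^2c_N,\qquad R=\frac{N-1}2,
\ee
where $R$ is the largest eigenvalue of a coordinate of the round giant.

Next we show that $\kappa$ cannot be lowered. It is positive, since the maximum
in \eqref{size} is at least $\sigma$ and at least $2|\zeta|^2/\sigma-\sigma/2$.
The pairs $(m(n),|\zeta^\dagger n|^2)$ with $|n|=1$ form a compact convex set, by
the Toeplitz--Hausdorff theorem \cite{Bhatia}. The expression in \eqref{size} is
linear on this set and convex in $\sigma$. By the minimax theorem \cite{Sion} we
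may exchange the infimum and the maximum.

Let $n$ attain the resulting maximum, with its phase chosen so that
$\delta=2\zeta^\dagger n\ge0$, and write $m=m(n)$. We must have $m>0$, since
otherwise $\sigma\to\infty$ would give $\kappa\le0$. Minimizing over $\sigma$, we
get
\be
 \kappa=\begin{cases}|\tau|\,m+\delta^2/(2|\tau|)&\text{if }\delta^2<2m\tau^2,\\
 \delta\sqrt{2m}&\text{otherwise.}\end{cases}
\ee
On the ellipsoid \eqref{ell} with this $n$, we have
$X=\tau\rho_1\rho_2L_3+\delta\rho_1L_1$. This is unitarily equivalent to
$\rho_1(\tau^2\rho_2^2+\delta^2)^{1/2}L_3$. In the first case the coefficient of
$L_3$ equals $\kappa$ when $\rho_1^2=m+\delta^2/(2\tau^2)$. In the second case it
tends to $\kappa$ as $\rho_2\to0$. Hence \emph{the bound \eqref{size} is optimal
for every $N$, every $k$ and every direction.}

Let us evaluate it along the axes. For $X_3$ we have $\tau=1$, $\zeta=0$ and
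$\kappa=1$. For $X_1$ and $X_2$ we minimize $\sigma+1/(2\sigma)$. For
$X_4,\dots,X_9$ we minimize the larger of $\sigma$ and $1/(2\sigma)-\sigma/2$.
The outcome is
\be\label{axes}
 \kappa(X_3)=1,\qquad\kappa(X_1)=\kappa(X_2)=\sqrt2,\qquad
 \kappa(X_4)=\dots=\kappa(X_9)=\frac1{\sqrt3}.
\ee
If $\|X_3\|_{\rm op}=R$, all the gaps of $Y(0)$ are equal to $1$. By the previous
subsection, this happens only for the round giant graviton.

There is a simple picture in the three directions $u_i$. For a unit vector
$\psi$, put $u_i=\psi^\dagger X_i\psi$ and $r^2=u_1^2+u_2^2$. Taking $\zeta$
proportional to $e_0$ in \eqref{size2} gives
$|u_3|+\delta r\le R(1+\delta^2/2)$ for all $\delta\geq0$. The choice
$\delta=r/R$ yields
\be\label{lens}
 |u_3|\le R-\frac{u_1^2+u_2^2}{2R}.
\ee
Whatever its topology, a single BPS brane lies between these two paraboloids.

\subsection*{Rotating giant gravitons}
On a BPS configuration the spin and the energy are
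\be
 J_0=\|\Phi_0\|^2-2\,\Tr ZD_0,\qquad
 {\cal H}_{lc}=\sum_\mu\|V_\mu\|^2 .
\ee
Multiplying the last equation in \eqref{BPS} by $Z$ and using $Z=D$, we obtain
\be\label{virial}
 0\le\sum_\mu\|[Z,\Phi_\mu]\|^2=2\sum_\mu m_\mu\Tr ZD_\mu=3\,\Tr ZD_0-\|Z\|^2 .
\ee
If $Z$ vanished, \eqref{quartic} would make all the $X_I$ commute. Therefore
$\Tr ZD_0>0$ for an irreducible solution, and $J_0<\|\Phi_0\|^2$.

The equations are invariant under $\Phi_0\to e^{i\theta}\Phi_0$, so we may take
$\Tr\Phi_0^2\ge0$. Then \eqref{size2} and \eqref{axes} give
$\|\Phi_0\|^2+|\Tr\Phi_0^2|=2\,\Tr X_1^2\le4c_N$. Thus \emph{every irreducible
BPS configuration satisfies}
\be\label{spin}
 J_0+|\Tr\Phi_0^2|<\frac{N(N^2-1)}3 .
\ee
The constant in \eqref{spin} is optimal. Indeed, the ellipsoids with $n=e_0$ have
\be
 J_0=2(1-\rho_1^2\rho_2^2)\,c_N,\qquad |\Tr\Phi_0^2|=|\rho_1^2-\rho_2^2|\,c_N,
\ee
and both quantities tend to $2c_N$ as $\rho_2\to0$. This proves \eqref{main}, and
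with it the $N^3$ law conjectured in \cite{HL}. The upper bound holds with
arbitrary $SO(6)$ charges.

The energy is bounded as well. Expanding $\|V_\mu\|^2$ and using \eqref{virial},
we find
\be\label{energy}
 {\cal H}_{lc}=\sum_\mu m_\mu^2\|\Phi_\mu\|^2-\sum_\mu\|[Z,\Phi_\mu]\|^2
 \le4c_N+\frac14\cdot6\cdot\frac{c_N}3=\frac38N(N^2-1).
\ee
A traceless BPS configuration which violates \eqref{spin} or \eqref{energy} must
consist of several separate branes.

We can say more in the $SO(3)$ sector, where $\Phi_1=\Phi_2=\Phi_3=0$. There the
Gauss law and the Jacobi identity give $[\Phi_0,V_0^\dagger]=0$, and
\be
 J_0=\Tr V_0^\dagger\Phi_0=\|V_0\|^2 .
\ee
The commuting matrices $\Phi_0$ and $V_0^\dagger$ are upper triangular in a
common orthonormal basis. Let $\lambda_k$ and $f_k$ be their diagonal entries.
Then $J_0=\sum_kf_k\lambda_k$ and $\sum_k|f_k|^2\le J_0$, so the Cauchy--Schwarz
inequality implies $J_0\le\sum_k|\lambda_k|^2$.

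Suppose that the $\lambda_k$ lie on a line. Since their sum is zero, a phase
rotation makes them real, and they are then the diagonal entries of $X_1$. The
matrix $X_1$ is not diagonal, since otherwise $\Phi_0$ would be diagonal too.
Hence \emph{for $SO(3)$ solutions with collinear eigenvalues,}
\be\label{HLbound}
 J_0\le\sum_k\lambda_k^2<\Tr X_1^2\le\frac{N(N^2-1)}6 ,
\ee
which is the value proposed in \cite{HL}.

\subsection*{Continuous D2-brane}
Finally we treat \eqref{Hcont} directly, without taking a limit of matrices. Let
$\Sigma$ be closed and connected. Let $X:\Sigma\to\mathbb R^9$ be a smooth
immersion with center of mass at the origin, which solves \eqref{BPS} translated
by \eqref{rule}. The immersion condition excludes branes collapsed to curves,
which can be arbitrarily long. The identity \eqref{key} still holds, since its
derivation used only bilinearity and the Jacobi identity.

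Let $y$ be a regular value in the range of $Y$. The level set $Y=y$ is a finite
union of closed curves. We parametrize them by $s$ so that
$\dot f\equiv df/ds=\{f,Y\}$, which means $\omega=ds\wedge dY$. Stokes' theorem
gives $\int_{Y>y}\{f,g\}\,\omega=\oint f\dot g\,ds$. When \eqref{key} is
integrated over $Y>y$, its last term drops out and we are left with
\be\label{cutcont}
 \oint|\dot\Phi|^2ds=i\oint\Big(\sum_\mu m_\mu\Phi_\mu\dot{\bar\Phi}_\mu
 +2G\dot{\bar G}\Big)ds .
\ee
As in Hurwitz's proof of the isoperimetric inequality, we expand
$\Phi=\sum_\ell v_{b,\ell}\,e^{2\pi i\ell s/T_b}$ on the $b$-th curve, whose
period is $T_b$. Then \eqref{cutcont} reads
\be
 \sum_b\frac{2\pi}{T_b}\sum_\ell\ell^2|v_{b,\ell}|^2
 =\sum_{b,\ell}\ell\,q(v_{b,\ell})\le\gamma\sum_{b,\ell}\ell^2|v_{b,\ell}|^2 .
\ee
The vector $\Phi$ is not constant on any of the curves. If it were, then
$Z=y-G-\bar G$ would be constant as well, and $X$ would not be an immersion. It
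follows that $T_b\ge2\pi/\gamma$ for at least one $b$.

The range of $Y$ is an interval, and almost every value in it is regular by
Sard's theorem. Therefore, for $y<y'$ in this range,
\be
 \frac1{2\pi}\int_{y<Y<y'}\omega\ \ge\ \frac{y'-y}\gamma .
\ee
This says that the decreasing rearrangement of $Y$ on $[0,N]$, with respect to
$\omega/2\pi$, has Lipschitz constant at most $\gamma$. It is the continuum form
of \eqref{gap}.

Now \eqref{GG} and the convexity argument apply with integrals in place of sums
and with real $k\in[0,N]$. They give \eqref{size} with the same $\kappa$. The
limit $k\to0$ bounds the maximum of $X$. Hence \emph{the bounds \eqref{size2} and
\eqref{lens} hold for the D2-brane with $R=N/2$ and $c_N=N^3/12$.} They are again
optimal, as is seen from \eqref{ell} with $L_i$ the coordinates of a sphere of
radius $N/2$. The derivations of \eqref{spin} and \eqref{energy} carry over too,
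and give $J_0\le N^3/3$ and ${\cal H}_{lc}\le3N^3/8$.

\section{Conclusion}
We have determined how far a single BPS brane can extend in the pp-wave limits of
AdS$_4\times$CP$^3$, both in the matrix model at every $N$ and for the continuous
D2-brane. The genus and the shape are arbitrary, and so are the gauge fields as
long as the dual scalar is single valued. In each direction the largest extent is
attained or approached by an ellipsoid. The spin and the energy of a single brane
are consequently at most of order $N^3$, and this order is reached.

We have not proved that the coefficient $1/6$ of \cite{HL} is the correct one for
all solutions. Our argument bounds the two directions of the rotation plane
separately, which accounts for the factor of two in \eqref{main}. By
\eqref{HLbound}, a counterexample in the $SO(3)$ sector would need eigenvalues
that do not lie on a line. Branes with net electric flux, such as the BIGGons of
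\cite{AA} and the giant tori of \cite{NT2}, are also outside our analysis, since
their dual scalar is multivalued.

\end{document}
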